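# Holonomy of locally Lie multiple groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every locally Lie $n$-fold groupoid has a holonomy $n$-fold Lie groupoid, characterised by a universal property. For crossed modules this strengthens the theorem of Brown and İçen: no linear sections are needed, and the holonomy is a double Lie groupoid. As an application, every LA-subgroupoid of an integrable LA-groupoid is integrable. In particular, every multiplicative foliation integrates to a double Lie groupoid.

## 1. Introduction

### Known results

Let $D$ be an abstract groupoid and $W\subseteq D$ a manifold on which the operations are smooth wherever they make sense. Pradines's theorem [Pr], proved in detail in [AB, BM], embeds $W$ as an open subset of a Lie groupoid lying over $D$, the holonomy groupoid.

Brown and İçen [BI, Theorem 5.4] gave a version for the double groupoid of a crossed module $C\to G$, where $G$ is a Lie groupoid and a manifold $W\subseteq C$ is given. They point out three limitations:

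- the result is a groupoid and not a double groupoid;
- general locally Lie double groupoids are not treated;
- higher dimensions are not treated.

Their theorem also assumes that there are enough *linear* local sections. As stated, this holds only for trivial crossed modules (Remark 5).

Later results on holonomy and globalisation, such as [De, FM, TZ], concern a single composition. For two compositions, the closest results I know concern the integration of Mackenzie's LA-groupoids [Ma] to double Lie groupoids. Stefanini [St] proves integrability under lifting conditions for paths and homotopies. Angulo [An] treats classes of LA-groups and lists the other known cases. For multiplicative foliations, Jotz [Jo] obtains a groupoid structure on the leaf space under completeness conditions.

### New results

- **Theorem A** constructs the holonomy $n$-fold Lie groupoid of any locally Lie $n$-fold groupoid, for every $n$. The data may be local in all directions at once. No connection, edge symmetry or linear section is assumed.
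- **Theorem B** shows that, in the setting of [BI], the holonomy is the double Lie groupoid of a Lie crossed module. It satisfies the universal property of [BI] with respect to arbitrary Lie groupoids.
- **Theorem C** shows that LA-subgroupoids of integrable LA-groupoids are integrable, with no lifting, completeness or connectivity conditions.

Section 7 gives two examples that show the limits of these statements.

The method replaces germs of sections by compatible families of germs of manifolds, one for every cell of a cube, including the degenerate cells. Using germs of local pieces as arrows is in the spirit of Debord [De]. The language of plots is borrowed from diffeology.

## 2. The main theorem

Manifolds are of class $C^r$, $1\le r\le\infty$. They need not be Hausdorff, second countable or of constant dimension. A *submersion* is a smooth map with a smooth local section through every point of its domain. With this definition, Sections 2–5 also hold word for word for topological spaces and continuous maps.

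A *smooth germ at* $z\in P$ is the germ of a smooth map $(T,*)\to(P,z)$ from a pointed manifold. Germs in the same formula have the same domain.

Put $N=\{1,\dots,n\}$. An *$n$-fold groupoid* $D$ consists of sets $D_S$ of *cells of type* $S\subseteq N$, with a groupoid structure $D_S\rightrightarrows D_{S\setminus i}$ for each $i\in S$. The operations in each direction are morphisms for the other directions.

We write $s_i,t_i,e_i,\nu_i$ for source, target, identity and inverse, and call these the *unary operations*. The composite $x\circ_i y$ is defined when $t_ix=s_iy$. For $n=2$ we write $D_1,D_2,D_{12}$.

Suppose that $z\in D_S$ and its faces $s_jz$ lie in given manifolds contained in $D_S$ and $D_{S\setminus j}$. The **corner condition** at $z$ is the following statement.

> If $\emptyset\ne J\subseteq S$, and $u_j$ $(j\in J)$ are smooth germs at $s_jz$ with $s_iu_j=s_ju_i$ for $i\ne j$, then there is a smooth germ $u$ at $z$ with $s_ju=u_j$ for all $j\in J$.

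**Definition.** A *locally Lie $n$-fold groupoid* $(D,W)$ is an $n$-fold groupoid $D$ together with manifolds $W_S\subseteq D_S$ satisfying three conditions.

- **(L1)** The unary operations restrict to smooth maps between the $W_S$.
- **(L2)** The corner condition holds at every point of $W$.

In particular each $s_i$ is a submersion, so the $i$-composable pairs in $W_S$ form a manifold. Call such a pair *regular* if $\circ_i$ maps a neighbourhood of it smoothly into $W_S$.

- **(L3)** All pairs $(e_is_iw,w)$, $(w,e_it_iw)$ and $(w,\nu_iw)$ are regular.

We call $(D,W)$ *strict* if every composable pair in $W$ whose composite lies in $W$ is regular. This is Pradines's axiom. An *$n$-fold Lie groupoid* is the strict case with $W=D$.

For $n=2$ this is a double Lie groupoid as in [St]: the double source map $(s_1,s_2):D_{12}\to D_2\times_{D_\emptyset}D_1$ is a submersion, but is not required to be surjective.

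An *open piece* of an $n$-fold Lie groupoid $A$ is a family of open sets $U_S\subseteq A_S$ that is closed under the unary operations.

**Theorem A.** *Let $(D,W)$ be a locally Lie $n$-fold groupoid. There are an $n$-fold Lie groupoid $H=\operatorname{Hol}(D,W)$, a locally injective morphism $\psi:H\to D$, and open embeddings $\iota:W_S\to H_S$ with the following properties.*

1. *$\psi\iota$ is the inclusion, $\iota W$ generates $H$, and $H_\emptyset=\iota W_\emptyset$.*
2. *$\iota$ commutes with the unary operations, and preserves composition near the pairs in (L3). If $(D,W)$ is strict, then $\iota(w\circ_iw')=\iota w\circ_i\iota w'$ whenever $w$, $w'$ and $w\circ_iw'$ lie in $W$.*
3. *Let $A$ be an $n$-fold Lie groupoid generated by an open piece $U$. Let $\mu:A\to D$ be a morphism that restricts to smooth maps $U_S\to W_S$, which are local diffeomorphisms for $S\ne N$. Then there is a unique morphism $\hat\mu:A\to H$ equal to $\iota\mu$ on $U$. It is smooth, and $\psi\hat\mu=\mu$.*
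4. *If $W$ is second countable, so is $H$. If $n=2$ and the double source map of $W$ is surjective, so is that of $H$.*

The triple $(H,\iota W,\psi)$ satisfies the hypotheses of (3), so (3) determines $H$ up to unique isomorphism.

## 3. The groupoid of thickenings

### Nerves

Let $I=(I_1,\dots,I_n)$ be a tuple of nonempty finite sets. Let $\square_I$ be the finite $n$-fold groupoid with
$$(\square_I)_S=\prod_{i\in S}I_i^2\times\prod_{i\notin S}I_i$$
and the pair groupoid structure in each direction.

We use the standard nerve theorem for groupoids, applied in each variable. It says that
$$D\longmapsto\bigl(I\mapsto\operatorname{Hom}(\square_I,D)\bigr)$$
identifies $n$-fold groupoids with the contravariant set-valued functors $F$ of $I$ that satisfy the *Segal condition*: whenever $I_i=I'\cup I''$ and $I'\cap I''=\{o\}$, the map
$$F(\dots,I_i,\dots)\longrightarrow F(\dots,I',\dots)\times_{F(\dots,\{o\},\dots)}F(\dots,I'',\dots)$$
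is bijective.

Write $\square^S$ for the case where $I_i=\{0,1\}$ for $i\in S$ and $I_i=\{0\}$ otherwise. Every cell of $\square^S$ is obtained by unary operations from the *generic cell* $g$, which has type $S$ and entries $(0,1)$ in the directions of $S$.

A cell $z\in D_S$ corresponds to the morphism $\bar z:\square^S\to D$ with $\bar z(g)=z$. The unary operations are pullbacks. To compose in direction $i$, one glues along $\{0,1\}\cup\{1,2\}$ and restricts to $\{0,2\}$.

### Plaques and thickenings

A *plaque* at a point $z$ of a set $Y$ is the germ at $z$ of a manifold $P\subseteq Y$. Two such manifolds define the same plaque if they share an open submanifold containing $z$. We use the same letter for a plaque and a representative.

A *plot* of $P$ is a smooth germ at $z\in P$, regarded as a germ of a map into $Y$. A plaque is determined by its plots, because the inclusion of a representative is a plot.

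**Definition.** A *thickening* of a morphism $d:\square_I\to D$ assigns to each cell $k$, of type $S$ say, a plaque $P_k$ at $d(k)\in D_S$, subject to two conditions.

- **(T1)** If $p$ is a plot of $P_k$ and $\omega$ is a unary operation, then $\omega p$ is a plot of $P_{\omega k}$. If $k\circ_il$ is defined, and $p,q$ are plots of $P_k,P_l$ with $t_ip=s_iq$, then $p\circ_iq$ is a plot of $P_{k\circ_il}$.
- **(T2)** The corner condition, relative to $P_k$ and the $P_{s_jk}$, holds at all points of $P_k$ sufficiently close to $d(k)$.

Thickenings pull back along maps of tuples. So the pairs $(d,P)$ form a contravariant functor $F(I)$.

**Lemma 1.** *Suppose that (T1) holds and that the corner condition holds at the points $d(k)$. Then each unary operation $\omega$ maps a neighbourhood of $d(k)$ in $P_k$ smoothly into $P_{\omega k}$. If $k\circ_il$ is defined, the composable pairs in $P_k\times P_l$ near $(d(k),d(l))$ form a manifold, which $\circ_i$ maps smoothly into $P_{k\circ_il}$.*

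*Proof.* For the first claim, apply (T1) to the inclusion of $P_k$.

For the second, the composable pairs near $(d(k),d(l))$ form the fibre product over $P_{s_il}$. This is a manifold near that point, since $s_i$ has a local section through $d(l)$. Apply (T1) to its two projections. ∎

Thus (T1) also holds for smooth germs based at points close enough to the $d(k)$. Consequently a thickening $\xi=(d,P)$ can be *translated*. If $d':\square_I\to D$ is a morphism with every $d'(k)\in P_k$ close enough to $d(k)$, then the germs of the same representatives at the points $d'(k)$ form a thickening $\xi[d']$. This uses the finiteness of $\square_I$.

The next lemma is the main step.

**Lemma 2.** *The functor $F$ satisfies the Segal condition.*

*Proof.* By symmetry we glue in direction 1, so $I_1=I'\cup I''$ and $I'\cap I''=\{o\}$. Suppose given thickenings on the two halves that agree over $\{o\}$. The underlying morphisms glue uniquely to a morphism $d:\square_I\to D$.

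Write $pq$ for $p\circ_1q$ and $p^{-1}$ for $\nu_1p$. The cells of $\square_I$ have the form $(a;c)$ or $(a,b;c)$, where $a,b\in I_1$ and $c$ is a cell of $\square_{(I_2,\dots,I_n)}$. Denote their plaques by $P_a(c)$ and $P_{ab}(c)$.

These plaques are given except on the *mixed* cells $(a,b;c)$, those for which $\{a,b\}$ lies in neither half. In particular $P_{ao}(c)$ and $P_{ob}(c)$ are always given. For all $a,b$ put
$$\mathcal P_{ab}(c)=\{\,pq:\ p\text{ a plot of }P_{ao}(c),\ q\text{ a plot of }P_{ob}(c),\ t_1p=s_1q\,\}.$$

*Step 1: uniqueness.* In any thickening, the plots of $P_{ab}(c)$ are exactly the elements of $\mathcal P_{ab}(c)$. One inclusion is (T1). Conversely, given a plot $u$, use (T2) to choose a plot $p$ of $P_{ao}(c)$ with $s_1p=s_1u$. Then $u=p(p^{-1}u)$.

This proves uniqueness. Applied to each half, it also shows that $\mathcal P_{ab}(c)$ is the set of plots of the given plaque whenever the cell is not mixed.

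*Step 2: the missing plaques.* We first show:

> $(*)$ If $u\in\mathcal P_{ab}(c)$ and $p$ is any plot of $P_{ao}(c)$ with $s_1p=s_1u$, then $p^{-1}u$ is a plot of $P_{ob}(c)$.

Write $u=p_0q_0$. By (T1) in a half containing $a$, the germ $p^{-1}p_0$ is a plot of $P_{oo}(c)$. By (T1) in a half containing $b$, the germ $(p^{-1}p_0)q_0$ is a plot of $P_{ob}(c)$. This proves $(*)$.

For a mixed cell, choose a local section $\sigma$ of $s_1:P_{ao}(c)\to P_a(c)$ through the base point. Near its base point,
$$Q=\{(y,q)\in P_a(c)\times P_{ob}(c):\ t_1\sigma(y)=s_1q\}$$
is a manifold. The map $(y,q)\mapsto\sigma(y)q$ is injective, because $y$ is the source of $\sigma(y)q$. Let $P_{ab}(c)$ be its image, with the manifold structure of $Q$.

Every plot of this plaque lies in $\mathcal P_{ab}(c)$. The converse follows from $(*)$ with $p=\sigma(s_1u)$. So for all $a,b$, the plots of $P_{ab}(c)$ are the elements of $\mathcal P_{ab}(c)$.

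*Step 3: (T1).* Operations on cells $(a;c)$ take place inside one half. For cells $(a,b;c)$, the unary operations are covered by the identities
$$s_1(pq)=s_1p,\qquad t_1(pq)=t_1q,\qquad (pq)^{-1}=q^{-1}p^{-1},\qquad \omega(pq)=(\omega p)(\omega q),$$
where $\omega$ is a unary operation in a direction $j\ne1$. For $\circ_1$ we have $(pq)(p'q')=p\bigl((qp')q'\bigr)$, and $qp'$ is a plot of $P_{oo}(c)$.

It remains to treat $\circ_j$ for $j\ne1$. Suppose $c\circ_jc'$ is defined, and let $u\in\mathcal P_{ab}(c)$ and $u'\in\mathcal P_{ab}(c')$ satisfy $t_ju=s_ju'$. Choose a plot $p$ of $P_{ao}(c)$ with $s_1p=s_1u$. Then $s_j(s_1u')=s_1(t_jp)$. So the corner condition gives a plot $p'$ of $P_{ao}(c')$ with
$$s_1p'=s_1u',\qquad s_jp'=t_jp.$$
By $(*)$, the germs $q=p^{-1}u$ and $q'=p'^{-1}u'$ are plots. They satisfy $t_jq=s_jq'$. The interchange law now gives
$$u\circ_ju'=(p\circ_jp')(q\circ_jq')\in\mathcal P_{ab}(c\circ_jc').$$

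*Step 4: (T2).* Let $k=(a,b;c)$ be mixed. We first check the corner condition at $d(k)$.

Let $(u_j)_{j\in J}$ be a compatible family of plots. If $1\notin J$, the corner condition for $P_a(c)$ gives a plot $u_1$ with $s_ju_1=s_1u_j$ for all $j\in J$. So we may assume $1\in J$.

Choose a plot $p$ of $P_{ao}(c)$ with $s_1p=u_1$, and put
$$q_1=t_1p,\qquad q_j=(s_jp)^{-1}u_j\quad(j\in J\setminus\{1\}).$$
These are plots by (T1). They are compatible, since $s_1q_j=s_jq_1$ and, for distinct $i,j\ne1$,
$$s_iq_j=(s_is_jp)^{-1}s_iu_j=s_jq_i.$$
Hence some plot $q$ of $P_{ob}(c)$ has $s_jq=q_j$ for all $j\in J$. Then $u=pq$ has $s_ju=u_j$ for all $j\in J$.

Lemma 1 therefore applies to the glued family, so (T1) holds at nearby points too. Let $z\in P_k$ be close to $d(k)$. Then $z'=\sigma(s_1z)$ and $z''=z'^{-1}z$ are close to the base points of $P_{ao}(c)$ and $P_{ob}(c)$. Repeat the argument above with $u_1$ based at $s_1z$, $p$ at $z'$ and $q$ at $z''$, using (T2) for the halves. This gives the corner condition at $z$. ∎

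So $F$ is the nerve of an $n$-fold groupoid $\mathcal TD$. Its cells of type $S$ are the thickened morphisms $\square^S\to D$. Forgetting the plaques gives a morphism $\pi:\mathcal TD\to D$.

**Proposition 3.** *$\mathcal TD$ is an $n$-fold Lie groupoid. For each cell $\xi=(d,P)$, the map $\pi$ sends a neighbourhood of $\xi$ diffeomorphically onto a representative of $P_g$.*

*Proof.* If $z\in P_g$ is close to $d(g)$, then $\bar z$ is close to $d$, by Lemma 1. So $\chi_\xi(z)=\xi[\bar z]$ is defined on an open neighbourhood of $d(g)$ in $P_g$, and $\pi\chi_\xi(z)=z$.

Suppose $\chi_\xi(z)=\chi_\eta(z')$. Then $z=z'$, and for every $k$ the representatives used for $\xi$ and $\eta$ agree near $\bar z(k)$. Hence $\chi_\xi=\chi_\eta$ on a common open submanifold containing $z$. So the $\chi_\xi$ form an atlas whose transition maps are identities.

Translation commutes with pullback. Thus $\omega\chi_\xi(z)=\chi_{\omega\xi}(\omega z)$ near $d(g)$, for every unary operation $\omega$. The unary operations are therefore smooth by Lemma 1. In these charts, the corner condition at $\xi$ is the corner condition for $P_g$ at $d(g)$.

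Finally, let $\xi,\eta$ be $i$-composable, and let $\zeta$ be their gluing, with $I_i=\{0,1,2\}$. A nearby composable pair has the form $(\chi_\xi(z),\chi_\eta(z'))$. By Lemma 1, the morphism $d'$ determined by $z$ and $z'$ is close to the one underlying $\zeta$. The translate $\zeta[d']$ restricts to $\chi_\xi(z)$ and $\chi_\eta(z')$, so it is their gluing. Hence
$$\chi_\xi(z)\circ_i\chi_\eta(z')=\chi_{\xi\circ_i\eta}(z\circ_iz'),$$
which is smooth by Lemma 1. ∎

**Lemma 4.** *Let $U$ be an open piece of an $n$-fold Lie groupoid. The $n$-fold subgroupoid $\langle U\rangle$ that it generates is open, and hence Lie. Its vertex set is $U_\emptyset$, and its cells of type $\{i\}$ are composites of elements of $U_{\{i\}}$. It is second countable if $U$ is. A morphism from $\langle U\rangle$ to an $n$-fold Lie groupoid is smooth if it is smooth on $U$.*

*Proof.* Composition is a submersion, and hence an open map. Indeed, if $\sigma$ is a local section of $s_i$ through $x$, then
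$$z\mapsto\bigl(\sigma(s_iz),\ \nu_i\sigma(s_iz)\circ_iz\bigr)$$
is a local section of $\circ_i$ through any composable pair $(x,y)$.

Put $U^0=U$ and
$$U^{m+1}_S=U^m_S\cup\bigcup_{i\in S}U^m_S\circ_iU^m_S .$$
Each $U^m$ is an open piece, and their union is $\langle U\rangle$. All the claims follow by induction on $m$. For the last two, use that open continuous images of second countable spaces are second countable, and that composition has local sections. ∎

## 4. Proof of Theorem A

**Construction and (1).** Let $w\in W_S$. By (L1), $\bar w$ takes values in $W$. Assign to each cell $k$ of $\square^S$ the germ of $W$ at $\bar w(k)$.

Each $I_i$ has at most two elements. So every composable pair of cells of $\square^S$ either contains an identity or consists of mutually inverse cells. Therefore (L1) and (L3) give (T1), while (L2) gives (T2). Call this thickening $\iota w$.

The map $\iota$ commutes with the unary operations, satisfies $\pi\iota w=w$, and equals $\chi_{\iota w}$ near $w$. So it is an open embedding, and $\iota W$ is an open piece of $\mathcal TD$. Put
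$$H=\langle\iota W\rangle,\qquad \psi=\pi|_H .$$
Proposition 3 and Lemma 4 give (1) and the local injectivity of $\psi$.

**(2).** For $(w,w')$ near a pair in (L3), continuity gives $\iota w\circ_i\iota w'\in\iota W$. Applying $\psi$ shows that this element is $\iota(w\circ_iw')$.

Now suppose that $(D,W)$ is strict and that $w$, $w'$ and $w\circ_iw'$ lie in $W$. The corresponding morphism $\square_I\to D$, with $I_i=\{0,1,2\}$, takes all its values in $W$. By strictness, the germs of $W$ form a thickening of it. Its three restrictions are $\iota w$, $\iota w'$ and $\iota(w\circ_iw')$, as required.

**(3).** Call a thickening $P$ of $\mu f$ a *lift* of $f:\square_I\to A$ if:

- (i) for every cell $k$, the map $\mu$ is smooth from the germ of $A$ at $f(k)$ to $P_k$, and is an isomorphism of germs unless $k$ has type $N$;
- (ii) $P_k$ is the germ of $W_N$ whenever $k=e_1\cdots e_nv$ for a vertex $v$.

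Lifts pull back to lifts. For $a\in U$, the thickening $\iota\mu(a)$ is a lift of $\bar a$.

*Lifts are unique.* Let $P$ and $P'$ be lifts of $f$. By (i), they agree on cells not of type $N$. For a cell $k=((a_1,b_1),\dots,(a_n,b_n))$ of type $N$, use induction on the number of indices with $a_i\ne b_i$. If there are none, apply (ii).

Otherwise choose such an $i$, and let $u$ be a plot of $P_k$. By (i) for $s_ik$, and because $s_i$ is a submersion in $A$, there is a smooth germ $v$ at $f(k)$ with $s_i\mu v=s_iu$. Then $q=\nu_i(\mu v)\circ_iu$ is a plot of $P_{e_it_ik}$, which equals $P'_{e_it_ik}$ by induction. So $u=\mu v\circ_iq$ is a plot of $P'_k$. By symmetry, $P_k=P'_k$.

*Lifts glue.* Suppose that the restrictions of $f$ to two halves, as in Lemma 2, have lifts. By uniqueness these agree over $\{o\}$, so they glue to a thickening $P$. We need only check (i) for a mixed cell $k$. In the notation of Lemma 2, write $k=k'k''$ with $k'=(a,o;c)$ and $k''=(o,b;c)$.

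Every smooth germ $v$ at $f(k)$ factors as $v'v''$, with $v'$ and $v''$ smooth germs at $f(k')$ and $f(k'')$. Hence $\mu v$ is a plot of $P_k$. This proves smoothness.

Now suppose $k$ is not of type $N$. A plot of $P_k$ has the form $(\mu v')(\mu v'')$ for such germs $v'$ and $v''$. They are composable, because $\mu$ is injective near $f(o;c)$. So every plot has the form $\mu v$.

Suppose next that $\mu v=\mu\tilde v$. Then $s_1v=s_1\tilde v$, because $\mu$ is injective near $f(a;c)$. Choose $v'$ at $f(k')$ with this source. The germs $v'^{-1}v$ and $v'^{-1}\tilde v$ at $f(k'')$ have the same image under $\mu$, so they are equal. Hence $v=\tilde v$.

Thus $\mu$ gives a bijection from smooth germs at $f(k)$ to plots of $P_k$. It is therefore an isomorphism of germs: its inverse is the preimage of the inclusion of $P_k$.

*Conclusion.* The cells of $A$ that have a lift form an $n$-fold subgroupoid containing $U$. So every cell has a unique lift, and the lifts define a morphism $\hat\mu:A\to\mathcal TD$ with $\pi\hat\mu=\mu$. It equals $\iota\mu$ on $U$, so it takes values in $H$.

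Conditions (i) and (ii) persist under small translations. Hence $\hat\mu=\chi_{\hat\mu(a)}\circ\mu$ near each $a$, and $\hat\mu$ is smooth. It is unique because $U$ generates $A$.

**(4).** Second countability follows from Lemma 4. For the other claim, take an edge in $H_1$ and an edge in $H_2$ with the same source. By Lemma 4, each is a composite of edges in $\iota W$. Regard these two words as adjacent sides of a rectangular grid. Surjectivity for $W$ lets us fill the grid with squares of $\iota W$, one at a time. The composite of the grid has the two given edges as its sources. ∎

## 5. Crossed modules

Let $\mathcal C=(\delta:C\to G)$ be a crossed module of groupoids over $X$, where $G\rightrightarrows X$ is a Lie groupoid. We use the conventions of [BI], written multiplicatively.

The double groupoid $D=D(\mathcal C)$ has $D_1=D_2=G$. Its squares are the tuples $(w;b,a,c)$, where $a,b,c\in G$, $tb=sa$, $ta=tc$ and $w\in C(ta)$. The left, bottom and right edges are $b,a,c$, and the top edge is $ba\,\delta(w)c^{-1}$. The compositions are
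$$(w;b,a,c)\circ_1(w';b',a',c')=(w'w^{c'};\,bb',\,a',\,cc'),$$
$$(w;b,a,c)\circ_2(w';c,a',c')=(w^{a'}w';\,b,\,aa',\,c').$$

Let $W\subseteq C$ be a manifold satisfying the following conditions.

- **(C1)** $W\to X$ is a submersion, and the identities form a smooth section of it.
- **(C2)** $W$ is stable under inversion and under the action of $G$. These maps and $\delta|_W$ are smooth.
- **(C3)** The set $\{(w,w')\in W\times_XW: ww'\in W\}$ is open, and multiplication is smooth on it.

Let $W^G$ be the manifold of squares $(w;b,a,c)$ with $w\in W$.

In the setting of [BI, §4], these conditions follow from axioms S1–S3 as soon as the source and identity maps of $W^G$ are smooth. Indeed, $\nu_1$ is then smooth, being a difference with an identity. Its $C$-component is $(w^{-1})^{c^{-1}}$, which gives inversion and the action. The remaining conditions follow from
$$s_1(w;1,1,1)=\delta w,\qquad (w;1,\delta w',1)\circ_1(w';1,1,1)=(w'w;1,1,1).$$

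**Theorem B.** *Assume (C1)–(C3). Then $(X,G,G,W^G)$ is a strict locally Lie structure on $D(\mathcal C)$. Its holonomy $H$ has the following properties.*

1. *$H$ is a double Lie groupoid with both edge groupoids equal to $G$ and with surjective double source map. Moreover $H\cong D(\hat{\mathcal C})$ for a Lie crossed module $\hat{\mathcal C}=(\hat C\to G)$ in which $W$ is an open generating subset of $\hat C$.*
2. *Let $A\rightrightarrows G$ be any Lie groupoid, and let $\mu:A\to(D_{12},\circ_1)$ be a morphism that is the identity on $G$. Suppose that $\mu^{-1}(W^G)$ is open, generates $A$, and is mapped smoothly to $W^G$. Then there is a unique morphism $\hat\mu:A\to(H_{12},\circ_1)$ equal to $\iota\mu$ on $\mu^{-1}(W^G)$. It is smooth, and $\psi\hat\mu=\mu$.*

*Proof.* Conditions (L1), (L3) and strictness follow from the composition formulas and (C1)–(C3). The map $(w;b,a,c)\mapsto(b,a)$ is a surjective submersion from $W^G$ to the composable pairs in $G$. Applying $\nu_1$ shows the same for the double source map, which gives (L2).

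So Theorem A applies, and the double source map of $H$ is surjective. By strictness and Lemma 4, $\iota$ identifies $G$ with both $H_1$ and $H_2$.

(1) The connection $\Upsilon(a)=(1;a,1,1)$ of $D$ takes values in $W^G$. So do all the partial composites in its transport law
$$\Upsilon(ab)=(\Upsilon a\circ_1e_2b)\circ_2\Upsilon b .$$
Hence $\hat\Upsilon=\iota\Upsilon$ is a smooth connection on $H$.

We use the Brown–Spencer theorem ([BS]; see [BHS, Chapter 6] for groupoids). It says that the squares of $H$ whose left, bottom and right edges are identities form a crossed module $\hat C\to G$. The product is $\circ_2$, the boundary is $s_1$, and $a\in G$ acts by $\circ_2$-conjugation with $e_1a$. It also says that
$$(w;b,a,c)\longmapsto\hat\Upsilon b\circ_2e_1a\circ_2w\circ_2\nu_2\hat\Upsilon c\tag{5.1}$$
is an isomorphism of double groupoids $D(\hat{\mathcal C})\to H$.

Solving (5.1) for $w$ shows that $w\in H_{12}$ depends smoothly on the square. The map sending a square of $H$ to $(b,a,c)$ is a submersion. To lift a germ of triples, first lift its bottom edge $a$, then take the $w$-component of that lift, and substitute in (5.1).

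Hence $\hat C$ is a submanifold and $\hat C\to X$ is a submersion. It follows that $\hat{\mathcal C}$ is a Lie crossed module and that (5.1) is a diffeomorphism.

Identify $W$ with the open set $\hat C\cap\iota W^G$. The analogue of (5.1) holds in $D$, and for $w\in W$ all its partial composites lie in $W^G$. So (5.1) turns $\iota$ into the evident inclusion $W^G\subseteq D(\hat{\mathcal C})$.

The subgroupoid $C'\subseteq\hat C$ generated by $W$ is $G$-stable. It therefore defines a double subgroupoid containing $\iota W^G$, and so $C'=\hat C$.

(2) The identity
$$(w'w;b,a,c)=(w;b,a\,\delta w',c)\circ_1(w';1,a,1)$$
now shows that $\iota W^G$ generates $H_{12}$ under $\circ_1$ alone.

Let $D^v$ be the ordinary groupoid $(D_{12}\rightrightarrows G,\circ_1)$. Restrict thickenings to the cells whose second entry is $(0,1)$. This gives a groupoid morphism $\rho:(H_{12},\circ_1)\to\mathcal TD^v$. It is the identity in the charts and commutes with $\iota$. So it is a local diffeomorphism onto $\operatorname{Hol}(D^v,W^G)$.

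It is also injective. A cell of $\square^{\{1,2\}}$ either is obtained from $g$ by inversions or lies in one of the four faces. So a square $\xi$ of $H$ is determined by $P_g$ and its four edges. These edges lie in $\iota G$, so they are determined by $\psi\xi$. Both $P_g$ and $\psi\xi$ are recorded in $\rho\xi$.

Thus $(H_{12},\circ_1)\cong\operatorname{Hol}(D^v,W^G)$, and (2) is Theorem A(3) with $n=1$. ∎

**Remark 5 (comparison with [BI]).** Part (2) is the universal property of [BI, Theorem 5.4], without the assumptions that $A$ comes from a crossed module and has enough linear sections. Two further differences need comment.

First, axiom S4 of [BI, Definition 4.1] asks for a local linear section through every square $(w;b,a,c)\in W^G$. This is a local section $\theta$ with $\theta(aa')=\theta(a)\circ_2\theta(a')$. If $a$ is an identity, then $\theta(a)$ is a $\circ_2$-idempotent, so $w=1$ and $b=c$. Thus S4, as written, forces $G$ and $W$ to consist of identities. Removing it is essential.

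Second, [BI] also asserts that $\psi^{-1}(W^G)$ is open. In the present generality no construction can achieve this. Let $G=X=\mathbb R$, with only identity arrows. Take $C(x)=\mathbb R$ for $x\ne0$, $C(0)=\mathbb R/\mathbb Z$, and $W=\mathbb R\times(-\frac14,\frac14)$. Then (C1)–(C3) hold. The continuous curve $x\mapsto\iota(x,\frac15)^5$ lies in $\psi^{-1}(W^G)$ only at $x=0$.

## 6. LA-subgroupoids and multiplicative foliations

From now on everything is $C^\infty$, and the base manifolds of Lie algebroids are Hausdorff and second countable.

An *LA-groupoid* [Ma] is a Lie groupoid $\Omega\rightrightarrows E$ over a Lie groupoid $G\rightrightarrows M$, where $\Omega\to G$ and $E\to M$ are Lie algebroids. The structure maps are required to be Lie algebroid morphisms, and the source is fibrewise surjective.

Applying the Lie functor in direction 1 to a double Lie groupoid $D$ gives an LA-groupoid over $D_2\rightrightarrows D_\emptyset$. We say that $D$ *integrates* it. An *LA-subgroupoid* is a morphism of LA-groupoids that is an injective immersion.

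We use three standard facts [MM]:

- a subalgebroid of an integrable Lie algebroid is integrable;
- an integrable Lie algebroid has a source-simply-connected integration;
- (Lie II) morphisms of integrable Lie algebroids integrate uniquely when the domain groupoid is source-simply-connected.

**Theorem C.** *Let $D$ be a double Lie groupoid integrating $\Omega\rightrightarrows E$. Every LA-subgroupoid $\Omega'\rightrightarrows E'$, over $G'\rightrightarrows M'$ say, is integrated by a second countable double Lie groupoid $H$. There is a smooth morphism $H\to D$ inducing the inclusion.*

*Proof.* *Step 1: local integration.* Let $\Sigma_{12}\rightrightarrows G'$ and $\Sigma_1\rightrightarrows M'$ be the source-simply-connected integrations of $\Omega'$ and $E'$. Put $\Sigma_2=G'$ and $\Sigma_\emptyset=M'$.

By Lie II, the inclusions integrate to maps $f:\Sigma_S\to D_S$. The unary operations of $\Omega'\rightrightarrows E'$ integrate to maps $s_2,t_2,e_2,\nu_2$ commuting with $f$. At points of $M'$, $G'$, $e_1M'$ and $e_1G'$, the map $f$ is an immersion, and hence locally injective.

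Since $\Omega'\to E'$ is fibrewise surjective, $s_2$ restricts to submersions between $s_1$-fibres. So the double source map of $\Sigma$ is a submersion. Consequently $\Sigma_{12}\times_{\Sigma_1}\Sigma_{12}$ is a Lie groupoid with Lie algebroid $\Omega'\times_{E'}\Omega'$ (see [St, §2]).

The source-simply-connected integration of this algebroid maps to the fibre product by a local diffeomorphism. Apply Lie II to the multiplication of $\Omega'$. Near each composable pair $(e_1a,e_1b)$ with $a,b\in G'$, this gives a smooth map $m$ to $\Sigma_{12}$ with
$$m(e_1a,e_1b)=e_1(ab),\qquad f\,m(x,y)=fx\circ_2fy.\tag{6.1}$$
The second equation follows from the uniqueness in Lie II.

*Step 2: embedding $G'$ in $\mathcal TD$.* A morphism from the pair groupoid of $I_2$ to $G'$ assigns to each cell of $\square_{(\{0\},I_2)}$ a point of $M'$, $G'$, $e_1M'$ or $e_1G'$. Take as plaques the images under $f$ of the germs of $\Sigma$ at these points.

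By local injectivity of $f$, plots are composable or compatible exactly when the corresponding germs in $\Sigma$ are. So (T1) and (T2) follow from Step 1, using (6.1) for $\circ_2$.

The construction is natural in $I_2$. It therefore defines a groupoid morphism
$$j:(G'\rightrightarrows M')\longrightarrow\bigl((\mathcal TD)_2\rightrightarrows(\mathcal TD)_\emptyset\bigr).$$
This morphism is injective and is the identity in the charts, so it is an open embedding.

By Proposition 3, a neighbourhood of $e_1j(a)$ in $(\mathcal TD)_{12}$ is identified with a neighbourhood of $e_1a$ in $\Sigma_{12}$. Under this identification $\pi$ becomes $f$.

*Step 3: globalisation.* Choose a second countable open neighbourhood $O$ of $e_1jG'$ on which $\pi$ is smooth, with $s_1O$ and $t_1O$ contained in $jG'$. After shrinking, $O$ is invariant under $\nu_1$ and $\nu_2$. Then
$$U_\emptyset=jM',\qquad U_2=jG',\qquad U_1=e_2^{-1}(O),\qquad U_{12}=O\cap s_2^{-1}(U_1)\cap t_2^{-1}(U_1)$$
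is a second countable open piece on which $\pi$ is smooth.

By Lemma 4, $H=\langle U\rangle$ is a second countable double Lie groupoid with $H_2\cong G'$, and $\pi:H\to D$ is smooth. By the end of Step 2, $\pi$ induces an isomorphism of the Lie algebroid of $H_{12}\rightrightarrows G'$ onto $\Omega'$. This isomorphism respects the groupoid structures, because $\pi$ is a morphism of double Lie groupoids. ∎

A *multiplicative foliation* on a Lie groupoid $G\rightrightarrows M$ is an LA-subgroupoid of $TG\rightrightarrows TM$ over the whole of $G$. The pair double groupoid $G\times G$ integrates $TG$, so Theorem C gives the following.

**Corollary.** *Every multiplicative foliation is the LA-groupoid of a double Lie groupoid.*

As with ordinary holonomy groupoids, the result need not be Hausdorff.

## 7. Two examples

**Example 1: squares create holonomy in the edges.** Let $G=\mathbb R^2/\bigl((x+1,v)\sim(x,-v)\bigr)$ be the Möbius line bundle over $M=\mathbb R/\mathbb Z$, regarded as a bundle of groups. The flow $\phi_\tau[x,v]=[x+\tau,v]$ acts by groupoid automorphisms, and $\phi_1(a)=-a$.

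In the pair double groupoid, with $D_{12}=G\times G$ and $D_1=M\times M$, take $W_\emptyset=M$, $W_2=G$ and
$$W_1=\{(x,x+\tau):|\tau|<\tfrac14\},\qquad W_{12}=\{(a,\phi_\tau a):|\tau|<\tfrac14\}.$$
This is a strict locally Lie structure. The ordinary holonomy groupoid of $(D_1,W_1)$ is just $M\times M$.

Let $\ell\in H_1$ be the composite of the five edges $\iota(\frac k5,\frac{k+1}5)$, $0\le k\le4$. Then $\psi\ell$ is an identity. We claim that $\ell$ is not.

Let $\theta(a)$ be the $\circ_1$-composite of the five squares $\iota(\phi_{k/5}a,\phi_{(k+1)/5}a)$. It is continuous in $a$, and $\theta([0,0])=e_2\ell$. If $\ell$ were an identity, then $\theta(a)$ would lie in $\iota W_{12}$ for all $a$ near $[0,0]$. But $\psi\theta(a)=(a,-a)$ lies in $W_{12}$ only when $a$ is a zero vector. This proves the claim.

So one cannot prove Theorem A by applying Pradines's theorem to the four groupoids separately.

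The example also shows that the local diffeomorphism hypothesis in Theorem A(3) cannot be omitted. Regard $M\times M$ as a double groupoid that is trivial in direction 2, and map it into $D$ by the zero section. All the other hypotheses hold, but a lift to $H$ would make $\ell$ an identity.

**Example 2: the ambient double groupoid is needed.** In Theorem C it is not enough to assume that the Lie algebroids $\Omega'$ and $E'$ are integrable. The counterexample uses irrational periods, as in [AM], but on tori.

Let $Z=(\mathbb C^*)^3$, with angular coordinates $\theta_k\in\mathbb R/\mathbb Z$, and put
$$\omega_0=d\theta_1\wedge(d\theta_2+\sqrt2\,d\theta_3).$$
Let $M=\mathbb C^3\times\{1,2\}$. Let $G=M\sqcup Z_+\sqcup Z_-$ be the étale equivalence relation identifying the two copies of $Z$. Define a 2-form $\omega$ on $G$ to be $0$ on $M$ and $\pm\omega_0$ on $Z_\pm$. It is closed and multiplicative.

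Give $\Omega=TG\times\mathbb R\rightrightarrows TM$ the product groupoid structure, the projection as anchor, and the bracket
$$[(X,h),(Y,h')]=\bigl([X,Y],\ Xh'-Yh+\omega(X,Y)\bigr).$$
This is an LA-groupoid. The Lie algebroid $TM$ is integrable. So is $\Omega$, because every component of $G$ has trivial $\pi_2$ [CF].

Suppose a double Lie groupoid $D$ integrates it. The source-connected component of $D_{12}\rightrightarrows G$ over $Z_+$ is transitive. So it is the gauge groupoid of a principal $K$-bundle over $Z$, where $K$ is its isotropy group at a point $z$ and $\operatorname{Lie}K=\mathbb R$.

The source-connected component of $D_1$ has trivial isotropy, since $\mathbb C^3$ is simply connected. Hence $s_2x$ and $t_2x$ are identities for all $x\in K$. The map $x\mapsto x\circ_2\nu_2e_1z$ therefore embeds $K$ in a group of squares all of whose edges are identities. That group is abelian by the Eckmann–Hilton argument, so $K$ is abelian.

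The splitting $X\mapsto(X,0)$ is a connection on the $K$-bundle, with curvature $\pm\omega_0$. Parametrise a coordinate torus by a square. The holonomy around the boundary of the square is a commutator in $K$, so it is trivial. It also equals $\exp(\pm\int\omega_0)$.

Thus the kernel of $\exp:\mathbb R\to K$ contains both $1$ and $\sqrt2$. This is impossible, since that kernel is discrete.
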